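\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\ZT}{\widetilde{\mathcal Z}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ro}{\mathcal R}
\newcommand{\LF}{\mathcal L_{\mathrm F}}
\newcommand{\D}{\mathrm D}
\newcommand{\Dc}{\mathrm D_{\mathrm{cris}}}
\newcommand{\Ddr}{\mathrm D_{\mathrm{dR}}}
\newcommand{\Bc}{\mathrm B^+_{\mathrm{cris}}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ext}{Ext}
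\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}

\title[The eigencurve and the spectral curve for $p\le 7$]
{The eigencurve is a blow-up of the spectral curve for $p\le 7$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sc Abstract:} Chenevier proved that for $p=2,3,5,7$ the eigencurve of tame
level $1$ is the blow-up of the spectral curve of $U_p$ at the special points.
We give a shorter proof, in which the deformation theory of trianguline
representations is replaced by linear algebra over a field, and the critical
Eisenstein points need no separate treatment.

\section*{Introduction}

Fix a prime $p$. We write $\W$ for the rigid space of even continuous characters
of $\Z_p^*$, and $\C$ for the eigencurve of tame level $1$ (the curve $D$ of
\cite{CM}; see \cite{Bu} for $p=2$). The Fredholm series of $U_p$ on
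overconvergent forms cuts out a curve $\ZZ\subset\W\times\Gm$, and there is a
finite morphism
$$(\kappa,U_p^{-1}):\C\longrightarrow\ZZ$$
which forgets the eigenvalues of the $T_\ell$ for $\ell\ne p$. The derivative
$d\kappa$ of a character at $1$ serves as a local coordinate on $\W$.

\begin{defn}
We call $(\kappa,\lambda^{-1})\in\W\times\Gm$ \emph{special of weight $k$} when
$k\geq2$ is an integer, $\kappa(u)=u^k$ and $\lambda^2=p^{k-2}$. The
\emph{special forms} are the normalized newforms of level
$\Gamma_0(p)$.\footnote{We count among them the Eisenstein series of weight $2$
and level $p$, with $\mathcal L$-invariant $0$. Some such convention is needed,
since the ordinary Eisenstein family passes through the special point
$(u^2,1)$.}
\end{defn}

The special points form a discrete set. Let $\ZT$ be the strict transform of
$\ZZ$ in the blow-up of $\W\times\Gm$ along this set.

\begin{thm}[Chenevier \cite{Ch}]
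Let $p=2,3,5$ or $7$.
\begin{itemize}
\item[(i)] The morphism $\C\to\ZZ$ lifts to an isomorphism $\C\to\ZT$.
\item[(ii)] At a special point $(u^k,\lambda^{-1})$ the curve $\ZZ$ has normal
crossings, in the sense that its branches are smooth with pairwise distinct
tangents. They are indexed by the special forms $f$ of weight $k$ with
$U_pf=\lambda f$. The branch of $f$ is the graph of a function $a_f^{-1}$ of the
weight, and $-2a_f'(k)/\lambda$ is Fontaine's invariant $\LF(f)$.
\end{itemize}
\end{thm}

The proof in \cite{Ch} starts from the fact, attributed there to Emerton for
$p=2$, that the Galois representations on $\C$ are determined by inertia at $p$.
It then studies them through Kisin's crystalline periods \cite{Ki} and Colmez's
computation of extensions of $(\varphi,\Gamma)$-modules \cite{Cz1}. We keep this
starting point. Chenevier goes on to treat points, residue fields and tangent
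vectors in turn, the last by the theory of trianguline deformations over Artin
rings of \cite{BC2}. The ordinary locus is handled apart by Hida theory, and the
critical Eisenstein points by the smoothness theorem of \cite{BC1}. We know of no
other proof. The later triangulation theorems of \cite{KPX} and \cite{Li} go
much further than its local part, but rest on $(\varphi,\Gamma)$-modules over
affinoid algebras.

Our first simplification is to take at once the whole scheme-theoretic fibre
$\Sp A$ of $\C$ over a non-special $L$-point of $\ZZ$. There $\kappa$ and $U_p$
are constant, hence so are the characters $\delta_1,\delta_2$ of the
triangulation. If we forget the action of $A$, we are left with an extension of
$\Ro(\delta_2)^n$ by $\Ro(\delta_1)^n$, where $n=\dim_LA$, and this is just an
$n\times n$ matrix over $L$. Slopes force the matrix to be invertible. The
representation is therefore a sum of $n$ copies of a single one, its traces are
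constant, and $A=L$. This argument (\S\ref{local}) deals with points, residue
fields and tangent vectors together.

The second is that the relevant Galois group has two generators. Two explicit
matrices then turn the pseudocharacter into a representation on a free module,
even at reducible points, and we can choose which character occurs as a
subrepresentation at such a point (\S\ref{global}). With the right choice a
critical Eisenstein point behaves like a point of small slope, so we never have
to locate these points or study $\C$ near them.

Sections~\ref{application} and~\ref{end} put these together. Several auxiliary
arguments are borrowed. The count of de Rham periods in Lemma~\ref{filtration}
and the use of \cite{Cz2} at special points follow \cite{Ch}, and the length
argument in Lemma~\ref{period} comes from \cite[Ch.~3]{BC2}. Describing
representations on generators of a pro-$p$ Galois group goes back to Boston
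\cite{Bo}, and the generators for $p=2,3$ are classical (see for instance
\cite{Be}). Choosing a non-split lattice is Ribet's idea \cite{Ri}, also used in
\cite{BC1}. No statement of \cite{Ch} is assumed.

\section{A Galois group generated by two elements of inertia}\label{global}

\subsection{Notation}
From now on $p\le7$, and $L$ denotes a finite extension of $\Q_p$, with valuation
$v(p)=1$. Let $G$ be the Galois group over $\Q$ of the maximal pro-$p$ extension
of $\Q(\mu_p)$ unramified outside $p$ and $\infty$. We fix a decomposition map
from $G_p=\Gal(\overline\Q_p/\Q_p)$ to $G$. Let $\chi:G\to\Z_p^*$ be the
cyclotomic character, and $\mu$ the group of roots of unity of $\Q_p$, which is
cyclic of even order.

\begin{lemma}\label{group}
The inertia subgroup of $G_p$ maps onto $G$. The group $G$ is topologically
generated by two elements $\sigma,\tau$ such that $\chi$ maps
$\langle\sigma\rangle$ isomorphically onto $\mu$.
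\end{lemma}

\begin{proof}
Generation of a pro-$p$ group can be tested in its Frattini quotient. If $p=2$,
the Frattini quotient of $G$ is $\Gal(\Q(\mu_8)/\Q)\simeq(\Z/2)^2$, and
$\Q(\mu_8)$ is totally ramified at $2$. We take for $\sigma$ a complex
conjugation, and complete it to a basis.

Let $p$ be odd. Put $\Delta=\Gal(\Q(\mu_p)/\Q)$ and $P=\ker(G\to\Delta)$, and let
$\overline P$ be the Frattini quotient of $P$. As $\Q(\mu_p)$ has class number
one, the reciprocity map from $E=\Z_p[\mu_p]^*$ to $\overline P$ is onto. So the
image of inertia contains $P$, and it also maps onto $\Delta$.

The reciprocity map is $\Delta$-equivariant and kills the global units $\mu_p$.
For the usual filtration $(E_i)$ of $E$ we have $E=\mu\times\mu_p\times E_2$ and
$E_2^p=E_{p+1}$. Thus $\overline P$ is a quotient of $E_2/E_{p+1}$, which is the
sum of the distinct characters $\chi^2,\dots,\chi^p \bmod p$ of $\Delta$. Hence
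$\overline P$ is a cyclic $\F_p[\Delta]$-module. Let $\tau\in P$ lift a generator
of it, and let $\sigma$ be a lift of order $p-1$ of a generator of $\Delta$.
\end{proof}

\begin{prop}\label{lattice}
Let $T$ be a reduced affinoid algebra and $\Tr,\eta:G\to T$ continuous maps.
Assume that at a Zariski-dense set of points $x$ they specialize to the trace and
determinant of an absolutely irreducible representation $\rho_x$ of dimension
$2$. Assume also that
$$X^2-\Tr(\sigma)X+\eta(\sigma)=(X-\alpha)(X-\beta),\qquad
\alpha,\beta\in T,\quad \alpha-\beta\in T^*.$$
Then $\Tr$ and $\eta$ are the trace and determinant of a continuous
representation of $G$ on $V=T^2$ with the following property: for every
$x\in\Sp T$, the element $\sigma$ acts by $\beta(x)$ on any $G$-stable line of
the fibre $V_x$.
\end{prop}

\begin{proof}
Let $G$ act by right translation on the Banach module $C(G,T)$ of continuous
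functions. Put
$$e(g)=\Tr(g\sigma)-\beta\Tr(g),\qquad V=Te+T\tau e\subset C(G,T).$$
Let $x$ be in the given dense set. The map sending a matrix $m$ to the function
$g\mapsto\tr(\rho_x(g)m)$ is injective and equivariant for left multiplication.
It sends the rank one matrix $\rho_x(\sigma)-\beta(x)$ to $e_x$. So $e_x$
generates a copy of $\rho_x$, in which it is an $\alpha(x)$-eigenvector of
$\sigma$. By irreducibility $(e_x,\tau e_x)$ is a basis of this copy. Comparing
traces and determinants, we find that the matrices of $\sigma$ and $\tau$ in this
basis are the values at $x$ of
$$\begin{pmatrix}\alpha&\Tr(\sigma\tau)-\beta\Tr(\tau)\\0&\beta\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}0&-\eta(\tau)\\1&\Tr(\tau)\end{pmatrix}.$$
Since $T$ is reduced, it follows that $V$ is free on $e,\tau e$ and that
$\sigma,\tau$ act on it by these matrices. A finitely generated submodule of the
orthonormalizable module $C(G,T)$ is closed \cite[Lemma~2.3]{Bu}, so $V$ is
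stable under $G$. Its trace and determinant are $\Tr$ and $\eta$, again by
density. Finally, in every fibre the $\alpha$-eigenline of $\sigma$ is spanned by
$e$, and $\tau$ does not preserve it.
\end{proof}

\section{$(\varphi,\Gamma)$-modules with constant characters}\label{local}

\subsection{Recollections, after Berger, Colmez and Kedlaya}
We give $\chi$ the Hodge--Tate weight $-1$. Local class field theory, with $p$
corresponding to a geometric Frobenius, identifies the characters of $G_p$ with
the continuous characters $\delta:\Q_p^*\to L^*$ such that $v(\delta(p))=0$. Let
$\Ro$ be the Robba ring over $L$ and $t\in\Ro$ the usual element with
$\varphi t=pt$ and $\gamma t=\chi(\gamma)t$. For any continuous
$\delta:\Q_p^*\to L^*$, the $(\varphi,\Gamma)$-module $\Ro(\delta)$ has a basis
vector on which $\varphi$ acts by $\delta(p)$ and $\Gamma=\Z_p^*$ acts by
$\delta$. For $\lambda\in L^*$ and $r\in\Z$ put
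$$\delta_{\lambda,r}(p)=\lambda p^{-r},\qquad
\delta_{\lambda,r}(u)=u^{-r}\quad(u\in\Z_p^*).$$
We use three facts, all with coefficients in the field $L$.
\begin{itemize}
\item[(F1)] There is an exact, fully faithful, rank-preserving tensor functor
$\D$ from $L$-representations of $G_p$ to $(\varphi,\Gamma)$-modules over $\Ro$,
sending a character $\delta$ to $\Ro(\delta)$. If $\Ro(\delta)$ embeds in some
$\D(W)$, then $v(\delta(p))\ge0$. (Fontaine, Cherbonnier--Colmez and Kedlaya; see
\cite{Ke,Cz1}.)
\item[(F2)] One has $\Dc(W)=\D(W)[1/t]^\Gamma$. If $\xi\in\Dc(W)^{\varphi=\lambda}$
lies in $\Fil^r$ but not in $\Fil^{r+1}$, then $t^{-r}\xi$ is part of a basis of
$\D(W)$. It spans a copy of $\Ro(\delta_{\lambda,r})$. (See \cite{Ber},
\cite{Cz1} and \cite[\S2.4]{BC2}.)
\item[(F3)] The space $\Ext^1(\Ro(\delta_2),\Ro(\delta_1))$ has dimension $1$,
unless $\delta_1/\delta_2$ is $u\mapsto u^{-i}$ or $u\mapsto u^{i+1}|u|$ for an
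integer $i\ge0$. (See \cite[Thm.~0.2]{Cz1}, or \cite[Prop.~6.2.8]{KPX} for a
statement covering all $p$.)
\end{itemize}

\begin{prop}\label{matrix}
Let $A$ be a commutative $L$-algebra of dimension $n\geq1$, and $W$ a continuous
representation of $G_p$ on $A^2$ whose determinant $\eta$ has values in $L^*$.
Suppose there is an exact sequence of $(\varphi,\Gamma)$-modules over $\Ro$
$$0\to\Ro(\delta_1)^n\to\D(W)\to\Ro(\delta_2)^n\to0,$$
where $\delta_1\delta_2=\eta$, $v(\delta_1(p))>0$, and $\delta_1/\delta_2$ is not
$u\mapsto u^{i+1}|u|$ for any $i\ge0$. Then $\tr_A(g\,|\,W)\in L$ for all
$g\in G_p$.
\end{prop}

\begin{proof}
We have $v(\delta_2(p))<0<v(\delta_1(p))$, so neither exception in (F3) occurs.
Fix a non-split extension $D_0$ of $\Ro(\delta_2)$ by $\Ro(\delta_1)$. By
additivity of $\Ext^1$, the class of $\D(W)$ is $M\cdot[D_0]$ with
$M\in\mathrm M_n(L)$. A nonzero vector in the kernel of $M$ would give an
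embedding of $\Ro(\delta_2)$ in $\D(W)$, against (F1). So $M$ is invertible, and
a change of basis in $\Ro(\delta_2)^n$ makes it the identity. Thus
$\D(W)\simeq D_0^n$.

By full faithfulness $W\simeq W_0^n$ as an $L$-representation, where $W_0$ has
dimension $2$ and determinant $\delta_1\delta_2=\eta$. By Cayley--Hamilton, the
operator $g+\eta(g)g^{-1}$ on $W$ is multiplication both by $\tr_A(g\,|\,W)$ and
by $\tr_L(g\,|\,W_0)$. These are equal because $W$ is a faithful $A$-module.
\end{proof}

\section{Application to the eigencurve}\label{application}

\subsection{Galois representations on $\C$}\label{galois}
The curve $\C$ is reduced, and the points coming from classical eigenforms of
level $1$ are Zariski-dense in it. It carries a continuous pseudocharacter $\Tr$
of $\Gal(\overline\Q/\Q)$ which sends a geometric Frobenius at $\ell\neq p$ to
$T_\ell$. Its value at a point $x$ is the trace of a semisimple representation
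$\rho_x$ of dimension $2$, whose determinant is the value at $x$ of
$\eta=\chi\cdot(\kappa\circ\chi)^{-1}$ (see \cite{CM,Bu}).

\emph{The function $\Tr$ factors through $G$.} By density it suffices to check
this for a classical eigenform of level $1$. Modulo $p$, its system of
eigenvalues is a twist of one of weight at most $p+1$ \cite[Thm.~3.4]{Ed}, which
is Eisenstein since $p+1<12$. The residual representation is then a sum of powers
of $\chi$ up to semisimplification, so $\Gal(\overline\Q/\Q(\mu_p))$ has pro-$p$
image, as required. By Lemma~\ref{group},
\begin{equation}\label{hecke}
\text{each $T_\ell$ equals $\Tr(g)$ for some $g$ in the inertia group at $p$.}
\end{equation}

Put $h=d\kappa-1\in\OO(\W)$. We need two results of Sen and Kisin.
\begin{itemize}
\item[(K1)] For $x\in\C$, the Sen weights of $\rho_x$ at $p$ are $0$ and $h(x)$,
and $\Dc^+(\rho_x)^{\varphi=U_p(x)}\ne0$ \cite[Thm.~6.3]{Ki}.
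\item[(K2)] Let $T$ be a reduced affinoid $L$-algebra and $V$ a continuous
representation of $G_p$ on $T^2$ with Sen polynomial $X(X-h)$, $h\in T$. Let
$Y\in T$ satisfy $|Y/\lambda-1|<1$ for some $\lambda\in L^*$. Assume that the
points $x$ with $h(x)\notin\Z$ and $\Dc^+(V_x)^{\varphi=Y(x)}\ne0$ are
Zariski-dense. Then $(\Bc\widehat\otimes_{\Q_p}V)^{G_p,\varphi=Y}$ is a finitely
generated $T$-module, of rank one at each generic
point.\footnote{These points lie in Kisin's closed subspace $X_{fs}$ by
\cite[Prop.~5.4]{Ki}, so $X_{fs}=\Sp T$. By \cite[Cor.~5.16]{Ki} the module is
$(\mathrm B_{\mathrm{dR}}^+/t^m\,\widehat\otimes\,V)^{G_p}$ for large $m$, which
is finite of generic rank one by \cite[\S2]{Ki}.}
\end{itemize}

\subsection{The fibre over a point of $\ZZ$}\label{setup}
Fix a point $z=(\kappa_0,\lambda^{-1})$ of $\ZZ$. Extend scalars to a field $L$
over which $z$ and the points of $\C$ above it are rational. Let $d$ be the
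dimension of the generalized $\lambda$-eigenspace of $U_p$ on overconvergent
forms of weight $\kappa_0$.

The construction of $\C$ gives the following description near $z$. Let $\Sp\OO$
be a small closed disc in $\W$ around $\kappa_0$, and $\varpi$ a generator of the
ideal of $\kappa_0$. Then $z$ has a neighbourhood $\Sp\OO[X]/(Q)$ in $\ZZ$, where
$X^{-1}$ is the coordinate of $\Gm$ and $Q\equiv(X-\lambda)^d\bmod\varpi$ is the
characteristic polynomial of $U_p$ on a free $\OO$-module of forms of rank $d$.
The preimage of this neighbourhood in $\C$ is $\Omega=\Sp T$, where $T$ is the
$\OO$-algebra of endomorphisms of that module generated by $U_p$ and the
$T_\ell$. By the $q$-expansion principle, $T$ is dual to the module over the
fraction field of $\OO$. So $T$ is also free of rank $d$ over $\OO$. We shrink
the disc until $|U_p/\lambda-1|<1$ on $\Omega$. The fibre of $\C$ over $z$ has
ring
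$$A=T/(\varpi,U_p-\lambda).$$

\begin{prop}\label{fibre}
If $z$ is not special, then $A=L$.
\end{prop}

The proof occupies the rest of this section. By \eqref{hecke}, it is enough to
show that the image of $\Tr(g)$ in $A$ lies in $L$ for $g$ in inertia.

As $T$ is finite and flat over $\OO$, the points $x$ with $h(x)\notin\Z$ are
Zariski-dense in $\Omega$. At such a point $0$ is the only integral Sen weight of
$\rho_x$. If $v(\lambda)=0$, then (K1), (F2) with $r=0$, and (F1) show that
$\rho_x|_{G_p}$ contains an unramified character. So $\Tr=1+\eta$ on inertia, at
these points and therefore on $\Omega$. Since $\eta$ has values in $\OO$, this
case is settled.

\emph{Assume from now on that $v(\lambda)>0$.} Then $\rho_x$ is absolutely
irreducible when $h(x)\notin\Z$. Otherwise, by (K1), one of its two characters
would be crystalline of weight $v(U_p(x))=v(\lambda)$, and this would be a
nonzero integral weight.

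At each $x\in\Omega$ the eigenvalues of $\rho_x(\sigma)$ lie in $\mu$. Their
product $\chi(\sigma)\kappa(\chi(\sigma))^{-1}$ is not a square in $\mu$, because
$\chi(\sigma)$ generates $\mu$ and $\kappa$ is even. So they are distinct. As
$\mu$ is finite, they are constant on each connected component of $\Omega$. Put
$h_0=h(\kappa_0)$, and name them $\alpha,\beta$ on each component in such a way
that
\begin{equation}\label{choice}
\beta\ne\chi(\sigma)^{-h_0}\qquad\text{if }h_0\in\Z.
\end{equation}
Let $V$ be the representation given by Proposition~\ref{lattice}. Its Sen
polynomial is $X(X-h)$, by (K1) and reducedness. Put $W=V\otimes_TA$ and
$n=\dim_LA$. A composition series of $A$ filters $W$, with $n$ graded pieces of
the form $V_x$ for $x$ above $z$.

\begin{lemma}\label{period}
There exists $\xi\in\Dc^+(W)^{\varphi=\lambda}$ whose image $\xi_x$ in
$\Dc^+(V_x)$ is nonzero for every $x$ above $z$.
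\end{lemma}

\begin{proof}
Put $T_0=T/\varpi T$, and consider the left exact functor
$$F(N)=\Dc^+(V\otimes_TN)^{\varphi=U_p}$$
on finite $T_0$-modules. On a residue field $k(x)=L$ it has dimension at most
$1$. Indeed, otherwise $V_x$ would be crystalline with scalar Frobenius
$\lambda$, and weak admissibility would force both weights to be $v(\lambda)$,
whereas one of them is $0$. Hence $\dim F(N)\le\dim N$ for all $N$.

By (K2), the $\OO$-module $(\Bc\widehat\otimes V)^{G_p,\varphi=U_p}$ is finitely
generated of rank $d$. Its reduction modulo $\varpi$ injects into $F(T_0)$,
because $\Bc\widehat\otimes V$ has no $\varpi$-torsion. So $\dim F(T_0)\ge d$. If
$J$ is the radical of $T_0$, the image of
$$F(T_0)\longrightarrow F(T_0/J)=\bigoplus_{x\text{ above }z}F(k(x))$$
thus has dimension at least $d-\dim J$, which is the number of summands. So each
summand is a line and the map is onto. Lift an element with all components
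nonzero to $F(T_0)$, and let $\xi$ be its image in $F(A)$.
\end{proof}

Define $s=h_0$ if $h_0$ is an integer with $0<h_0<v(\lambda)$, and $s=0$
otherwise. In both cases $0\le s<v(\lambda)$.

\begin{lemma}\label{filtration}
We have $\xi\in\Fil^s$, and $\xi_x\notin\Fil^{s+1}$ for every $x$ above $z$.
\end{lemma}

\begin{proof}
Let $r\ge0$ be the largest integer with $\xi_x\in\Fil^r$. It is a Sen weight of
$V_x$, so $r\in\{0,h_0\}$. By (F2), $\D(V_x)$ contains $\Ro(\delta_{\lambda,r})$,
so $r\le v(\lambda)$ by (F1).

Suppose $s=0$. We only have to exclude $r>0$. In that case the definition of $s$
forces $r=h_0=v(\lambda)$. Then $\delta_{\lambda,r}$ is a character of $G_p$,
equal to $\chi^{-h_0}$ on inertia, and it occurs as a subrepresentation of $V_x$
by (F1). By Lemma~\ref{group} this line is $G$-stable and $\sigma$ acts on it by
$\chi(\sigma)^{-h_0}$. This contradicts Proposition~\ref{lattice} and
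\eqref{choice}.

Suppose $s=h_0>0$. As $r\le s$, we only have to show that $\xi\in\Fil^s$. A de
Rham representation is potentially semistable \cite{Ber,Ke}, so its Frobenius
slopes are at most its largest Hodge--Tate weight. Since $v(\lambda)>s$, no $V_x$
is de Rham, and therefore $\dim_L\Ddr(W)\le n$. On the other hand the Sen
operator of $W$ is killed by $X(X-s)$, so $W$ is Hodge--Tate with weights $0$ and
$s$, each of multiplicity $n$. By Tate's theorem $H^0$ and $H^1$ of
$\Cp(j)\otimes W$ vanish for $j>s$. Hence
$$\Fil^s\Ddr(W)\simeq(\Cp(s)\otimes_{\Q_p}W)^{G_p}$$
has dimension $n$, and is the whole of $\Ddr(W)$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{fibre}]
View $\eta$ at the weight $\kappa_0$ as a character of $\Q_p^*$, so that
$\eta(p)=1$ and $\eta(u)=u\kappa_0(u)^{-1}$ on $\Z_p^*$. Put
$\delta_1=\delta_{\lambda,s}$ and $\delta_2=\eta/\delta_1$. By
Lemma~\ref{filtration} and (F2), the element $w=t^{-s}\xi$ lies in $\D(W)$, and
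its image $w_x$ is part of a basis of $\D(V_x)$ for each $x$ above $z$. The
exterior product $W\times W\to\bigwedge^2_AW=A\otimes_L\eta$ gives an $A$-linear
complex of $(\varphi,\Gamma)$-modules
$$0\to A\otimes_L\Ro(\delta_1)\xrightarrow{\ 1\mapsto w\ }\D(W)
\xrightarrow{\ w\wedge\,\cdot\ }A\otimes_L\Ro(\delta_2)\to0 .$$
Filter it by a composition series of $A$. Since $\D$ is exact, the graded pieces
are the analogous complexes for the pairs $(V_x,w_x)$. These are exact, hence so
is the complex.

We have $v(\delta_1(p))=v(\lambda)-s>0$. The character $\delta_1/\delta_2$ sends
$p$ to $\lambda^2p^{-2s}$ and a unit $u$ to $\kappa_0(u)u^{-2s-1}$. If it were
$u\mapsto u^{i+1}|u|$ with $i\ge0$, then $z$ would be special of weight $2s+i+2$.
So Proposition~\ref{matrix} applies, and the image of $\Tr(g)$ in $A$ lies in $L$
for all $g\in G_p$.
\end{proof}

\section{Proof of the theorem}\label{end}

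We keep the notation of \S\ref{setup}, and shrink the disc when needed.

\subsection{Non-special points}
By Proposition~\ref{fibre} and Nakayama's lemma, the map $\OO[X]/(Q)\to T$
sending $X$ to $U_p$ is surjective modulo $\varpi$. Both sides are free of rank
$d$ over $\OO$, so it is an isomorphism over a small enough disc. Thus
$\C\to\ZZ$ is an isomorphism over a neighbourhood of $z$.

\subsection{Special points}
Let $z$ be special of weight $k$. As $v(\lambda)=k/2-1<k-1$, the generalized
$\lambda$-eigenspace consists of classical forms of level $\Gamma_0(p)$, by
Coleman's theorem \cite{Co}. On old cusp forms the eigenvalues of $U_p$ have
complex absolute value $p^{(k-1)/2}$, and on Eisenstein series they are $1$ or
$p^{k-1}$. So this space has as a basis the special forms $f_1,\dots,f_d$ of
weight $k$ and eigenvalue $\lambda$. They give $d$ distinct points
$x_1,\dots,x_d$ of the $d$-dimensional algebra $T/\varpi T$. Hence $T=\OO^d$ over
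a small disc. Write $U_p=(a_1,\dots,a_d)$, so that $a_i(k)=\lambda$.

If $k=2$, there are no cusp forms since $p\le7$. Then $d=1$, $\Omega$ lies in the
ordinary Eisenstein family, and $a_1=1$. Let $k>2$. The representation
$\rho_{x_i}|_{G_p}$ is semistable and not crystalline, with weights $0,k-1$ and
Frobenius eigenvalues $\lambda,p\lambda$ \cite{Sa}. Its filtered
$(\varphi,N)$-module, and so its isomorphism class, is determined by $k$,
$\lambda$ and $\LF(f_i)$. By \eqref{hecke}, the $\LF(f_i)$ are therefore pairwise
distinct. Colmez's formula \cite{Cz2} states that
$$\LF(f_i)=-2\,a_i'(k)/\lambda .$$
Thus, for every $k$, the $a_i$ are $d$ roots of $Q$ with distinct derivatives at
$k$, and $Q=\prod_i(X-a_i)$. This proves (ii).

Write $a_i=\lambda+\varpi b_i$. The values $b_i(\kappa_0)$ are distinct, so we
may assume that $b_i-b_j\in\OO^*$ for $i\ne j$. No branch is tangent to
$\varpi=0$, so the strict transform lies in the chart $X-\lambda=\varpi S$ of the
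blow-up. Its ring is
$$\OO[S]\Big/\prod_i(S-b_i)\simeq\OO^d=T .$$

\subsection{Conclusion}
The ideal $(\varpi,X-\lambda)$ of a special point generates the invertible ideal
$\varpi T$, so $\C\to\ZZ$ lifts uniquely to $\C\to\ZT$. This lift is finite,
since $\C\to\ZZ$ is. We have shown that, after a finite extension of scalars, it
is an isomorphism over a neighbourhood of any given point of $\ZZ$. It is
therefore an isomorphism, which proves (i). \qed

\begin{remark}
The proof of Lemma~\ref{group} only needs the class number of $\Q(\mu_p)$ to be
prime to $p$. Apart from that lemma, \S\ref{application} uses $p\le7$ only to
know that the residual representations are reducible. So for every regular prime
the same argument shows that, away from the special points, the residually
reducible part of $\C$ maps to $\W\times\Gm$ by a closed immersion.
\end{remark}

\end{document}
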